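\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Asymptotic spanning trees]{Asymptotic spanning trees of Cayley graphs and highly connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle a problem of Georgakopoulos by determining which finitely generated groups have Cayley graphs with an asymptotic spanning tree: they are exactly the one-ended groups and the virtually free groups. The characterization extends to all locally finite quasi-transitive graphs. We also prove that every sequence of finite graphs with bounded degrees and infinite asymptotic connectivity has an asymptotic spanning tree, and that each of these three hypotheses is needed.
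\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the existence of spanning trees in the sense of coarse geometry. Georgakopoulos introduced asymptotic spanning trees in \cite[Section 1.7]{G}. He observed that they can fail to exist, for instance in a long cycle with a long pendant path at each vertex. He asked whether every Cayley graph of a finitely generated group has one, and he asked for natural conditions that guarantee their existence.

These questions belong to coarse graph theory, which looks for large-scale versions of the classical notions about graphs (see \cite{GP}). Much is known about ordinary subtrees. For example, a graph with positive Cheeger constant contains a tree with positive Cheeger constant \cite{BS}, and every infinite finitely generated group has a Cayley graph with a regular spanning tree \cite{S}. In the coarse problem the tree only has to pass near every vertex, but parts of it which are far apart along the tree have to stay apart in the graph.

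Unless otherwise stated, graphs are simple, connected and locally finite. Distances and diameters are measured in the ambient graph $G=(V,E)$. We write $B(A,r)=\{v\in V \mid \dist(v,A)\le r\}$, with $\dist(v,\emptyset)=\infty$. A set of vertices is \emph{connected} if it is non-empty and induces a connected subgraph. Given an integer $\mu\ge2$, the graph $G$ is \emph{$\mu$-uniform} if its degrees are at most $\mu$. In this case $|B(x,r)|\le\mu^{r+1}$.

A subtree $T$ of $G$ is \emph{$R$-dense} if $B(T,R)=V$. It is \emph{$(d,D)$-injective} if, for all $x,y\in T$ with $\dist(x,y)\le d$, the path from $x$ to $y$ in $T$ has diameter at most $D$.

\begin{definition}\cite{G}
A graph has an \emph{asymptotic spanning tree} if for every integer $d\ge1$ there are $D,R$ such that it has an $R$-dense $(d,D)$-injective subtree. For a sequence of graphs, $D$ and $R$ are required to be the same for all its members.
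\end{definition}

A set of vertices is \emph{$(k,d)$-bounded} if it is a union of at most $k$ sets of diameter at most $d$.

\begin{definition}\cite{G}
A graph $G$ is \emph{asymptotically $k$-connected} if for every $d$ there is $D$ such that, for every $(k-1,d)$-bounded set $S$, at most one component of $G-S$ is not contained in $B(S,D)$. For a sequence of graphs, $D$ is required to be the same for all its members. The \emph{asymptotic connectivity is infinite} if this holds for every $k$.
\end{definition}

The positive examples in \cite{G} come from asymptotically hamiltonian sequences, such as square grids and their Cartesian products. We know of no earlier result covering all one-ended groups, or even all one-ended hyperbolic groups.

Our main result, Theorem \ref{t:main}, states that \emph{an infinite quasi-transitive graph has an asymptotic spanning tree if and only if it is one-ended or quasi-isometric to a tree}. Here quasi-transitive means that the automorphism group has finitely many orbits of vertices. Corollary \ref{c:groups} gives the answer for groups. The obstruction for graphs with several ends is elementary, and the substance of the result is the one-ended case. It needs no hypothesis on growth, amenability or finite presentability, and the trees obtained are one-ended.

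Theorem \ref{t:finite} gives a general sufficient condition for finite graphs: \emph{every sequence of finite $\mu$-uniform graphs with infinite asymptotic connectivity has an asymptotic spanning tree}. In Section 6 we show that this fails if the connectivity is only large, if the degrees are unbounded, or if the graph is infinite. The last example is one-ended and has positive Cheeger constant.

The idea of the proof is to pass to a coarser graph, whose vertices are large and well separated connected sets, and to join these sets by bridges which are far from each other. This is possible when the connectivity of the coarser graph exceeds a constant multiple of the number of bridges close to a given one. Enlarging the sets improves the connectivity, but it may also lengthen the bridges, and the second quantity can be exponential in their length. Lemma \ref{l:cells} overcomes this difficulty: it bounds the length of the bridges independently of the size of the sets.

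\section{Some known results}

The first lemma is a special case, with a worse constant, of the results of Aharoni and Berger \cite{AB}, which extend Haxell's theorem on independent transversals \cite{H}. We include a proof by Haxell's alternating sequence method.

By a \emph{conflict relation} we mean a symmetric irreflexive relation. A set is \emph{conflict-free} if no two of its elements are related.

\begin{lemma}\label{l:haxell}
Let $H$ be a finite loopless multigraph, not necessarily connected, with a conflict relation in which each edge conflicts with fewer than $\Delta$ edges. If every component of $H$ is $4\Delta$-edge-connected, then there is a conflict-free set of edges which forms a spanning tree in each component.
\end{lemma}

\begin{proof}
We regard sets of edges as spanning subgraphs. Suppose that the conclusion fails. Consider tuples $(I;y_1,\dots,y_t)$, with $t\ge0$, where $I$ is a conflict-free forest of maximum size and the $y_j$ are edges. Put
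\[
A_j=\{e\in I\mid e \text{ conflicts with } y_j\},\qquad I_j=I\setminus(A_1\cup\dots\cup A_{j-1}).
\]
We require, for each $j$, that
\begin{itemize}
\item[(i)] $y_j$ neither equals nor conflicts with an edge of $\bigcup_{i<j}(A_i\cup\{y_i\})$;
\item[(ii)] $y_j$ joins two different components of $I_j$.
\end{itemize}
Then the $y_j$ are distinct edges outside $I$, and the $A_j$ are pairwise disjoint. Among the finitely many such tuples, choose one for which $(|A_1|,\dots,|A_t|,\infty)$ is lexicographically least.

Assume that $A_j=\emptyset$ for some $j$. Then $I+y_j$ is conflict-free, so it contains a cycle. By (ii), this cycle meets some $A_i$ with $i<j$. Take the least such $i$ and an edge $e\in A_i$ on the cycle, and let $I'=I+y_j-e$. For $k\le i$, the cycle lies in $I_k+y_j$, so $I_k+y_j-e$ has the same components as $I_k$. By (i), $y_j$ conflicts with none of $y_1,\dots,y_i$. Hence $(I';y_1,\dots,y_i)$ satisfies (i) and (ii), and its vector is $(|A_1|,\dots,|A_{i-1}|,|A_i|-1,\infty)$. This contradicts our choice.

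Thus $a=\sum_j|A_j|\ge t$. Since $I$ has more components than $H$, at least $a+2$ components of $I_{t+1}$ do not span a component of $H$. At least $4\Delta$ edges leave each of them, so at least $2\Delta(a+2)$ edges join different components of $I_{t+1}$. Condition (i) for $j=t+1$ excludes at most $(a+t)\Delta\le2a\Delta$ edges. Therefore the tuple can be extended. This makes its vector smaller, a contradiction.
\end{proof}

\begin{corollary}\label{c:transversal}
Consider a countable family of disjoint finite sets, each with at least $4\Delta$ elements. If each element conflicts with fewer than $\Delta$ elements, then there is a conflict-free choice of one element from each set.
\end{corollary}

\begin{proof}
For a finite family, regard each set as the edge set of a component with two vertices and apply Lemma \ref{l:haxell}. The general case follows by compactness.
\end{proof}

We also need Manning's bottleneck criterion.

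\begin{theorem}\cite[Theorem 4.6]{Mn}\label{t:manning}
A graph is quasi-isometric to a tree if and only if there is $\delta$ such that $\gamma\subseteq B(P,\delta)$ whenever $\gamma$ is a geodesic and $P$ is a path with the same endpoints.
\end{theorem}

In \cite{Mn} the condition is imposed only on the midpoint of $\gamma$. The form above is the usual equivalent one; its necessity follows from the stability of quasi-geodesics in trees.

The next fact is well known for Cayley graphs of virtually free groups (see \cite{A}).

\begin{proposition}\label{p:quasitree}
A graph which is quasi-isometric to a tree has an asymptotic spanning tree.
\end{proposition}

\begin{proof}
Let $\delta$ be an integer as in Theorem \ref{t:manning} and let $c=4\delta+2$. Fix a vertex $o$ and call $|x|=\dist(o,x)$ the level of $x$.

We claim that $\dist(a,b)\le c$ if $|a|=|b|=n$ and $a,b$ are joined by a path in $\{|x|\ge n\}$. This is clear if $n\le\delta$. Otherwise, let $z$ be the vertex of level $n-\delta-1$ on a geodesic from $a$ to $o$. The path misses $B(z,\delta)$, so a geodesic from $b$ to $o$ meets this ball, at a level at least $n-2\delta-1$. Hence $\dist(a,b)\le(\delta+1)+\delta+(2\delta+1)=c$.

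Choose a maximal forest in each of the shells $\{4jc\le|x|\le(4j+2)c\}$, $j\ge0$, and extend their union to a spanning tree $T$. Let $e$ be an edge outside $T$, and let $Z$ be the cycle in $T+e$.

Assume that two levels on $Z$ differ by more than $6c$. Then $Z$ has a vertex above and a vertex below some shell. Let $n$ be the middle level of this shell. The maximal arc of $Z$ in $\{|x|\ge n\}$ containing the upper vertex has distinct endpoints $a,b$ of level $n$. By the claim, $a$ and $b$ are joined inside the shell, so the path between them in $T$ lies in the shell. But this path is one of the two arcs of $Z$ between $a$ and $b$, and both arcs leave the shell. This is a contradiction.

So the levels on $Z$ differ by at most $6c$. Moving along geodesics towards $o$ down to the lowest level of $Z$, and applying the claim, we get $\diam Z\le13c$. Therefore $T$ is $(d,13cd)$-injective for every $d$.
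\end{proof}

\section{Finite graphs}

We start with two lemmas which also apply to infinite graphs. The first one enlarges separated connected sets until they are almost dense, and loses only a factor $2$ in the separation. For an integer $s\ge1$, put
\[
K(\mu,s)=4\mu^{5s}.
\]

\begin{lemma}\label{l:cells}
Let $G$ be $\mu$-uniform, let $s\ge1$ and $r\ge0$ be integers, and let $K=K(\mu,s)$. Let $\{X_i\}$ be a non-empty family of connected sets at pairwise distance at least $2s$, with union $X$. Let $\Omega\subseteq V$, and suppose that for each $x\in\Omega$ there is an integer $L_x$ such that
\begin{itemize}
\item[(A)] for every $S\subseteq V$ with $|S|<K$ and $\dist(x,S)>r$, there is a path in $B(x,L_x)\setminus S$ from $x$ to $B(X,2s)$.
\end{itemize}
Then there are connected sets $C_i\supseteq X_i$, at pairwise distance at least $s$, with
\[
\Omega\subseteq B\Big(\bigcup_i C_i,\ r+2s\Big).
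\]
If $\Omega$ is finite and $L_x=L$ for every $x$, then we can also require that $C_i\subseteq B(X_i,L')$, where $L'$ depends only on $\mu,s,L$.
\end{lemma}

\begin{proof}
We first construct a family of connected sets, called \emph{bodies}, at pairwise distance at least $2s$. The initial bodies are the $X_i$. Enumerate $\Omega$ and consider its vertices in turn.

When $x$ is considered, let $W$ be the union of the existing bodies. If $\dist(x,W)\le r+2s$, do nothing. Otherwise, add as a new body the component $Q_x$ containing $x$ of the subgraph induced by
\[
\{v\in B(x,L_x)\mid\dist(v,W)\ge2s\},
\]
and put $S_x=\{v\in Q_x\mid\dist(v,W)=2s\}$.

We have $\dist(x,S_x)>r$. On any path in $B(x,L_x)$ from $x$ to $B(X,2s)$, the first vertex in $B(W,2s)$ belongs to $S_x$. Hence (A) gives $|S_x|\ge K$.

The sets $S_x$ are finite and pairwise disjoint. Let two distinct vertices conflict if their distance is less than $5s$. Corollary \ref{c:transversal}, with $\Delta=\mu^{5s}$, gives vertices $z_x\in S_x$ at pairwise distance at least $5s$. Choose a geodesic $\gamma_x$ of length $2s$ from $z_x$ to a body that existed before $Q_x$, and call this body the \emph{parent} of $Q_x$.

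Taking parents repeatedly leads from each new body to one of the $X_i$. Let $C_i$ be the union of $X_i$ and all the sets $Q_x\cup\gamma_x$ for which $Q_x$ leads to $X_i$. Each $C_i$ is connected, and every vertex of $\Omega$ is within $r+2s$ of a body.

We check the separation. Distinct bodies are at distance at least $2s$. Distinct geodesics $\gamma_x$ are at distance at least $5s-4s=s$. Finally, each vertex of $\gamma_x$ is within $s$ of $Q_x$ or of its parent, so it is at distance at least $s$ from every other body. Thus $\dist(C_i,C_j)\ge s$ for $i\ne j$.

For the last assertion, colour $\Omega$ with $\chi=\mu^{2L+2s+1}$ colours so that distinct vertices at distance at most $2L+2s$ have different colours. Enumerate $\Omega$ in order of colour. If $Q_y$ is the parent of $Q_x$, then $\dist(x,y)\le2L+2s$, so $y$ has a smaller colour than $x$. Hence every chain of parents has at most $\chi$ steps. Since $Q_x\cup\gamma_x$ lies within $2L+2s$ of the parent of $Q_x$, we can take $L'=\chi(2L+2s)$.
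\end{proof}

Let $\{T_i\}_{i\in I}$ be disjoint subtrees of $G$, with union $W$. For each vertex outside $W$, choose a neighbour which is closer to $W$. Following these choices gives a shortest path $\sigma_v$ from each vertex $v$ to $W$. The \emph{region} $V_i$ consists of the vertices $v$ such that $\sigma_v$ ends in $T_i$. The regions partition $V$, and $\sigma_v\subseteq V_i$ for $v\in V_i$.

A \emph{gate} between $i$ and $j\ne i$ is an edge $uv$ with $u\in V_i$ and $v\in V_j$. Its \emph{bridge} is $\sigma_u\cup uv\cup\sigma_v$. This is a path from $T_i$ to $T_j$ with no interior vertex in $W$.

\begin{lemma}\label{l:join}
Suppose that the trees $T_i$ are $(2d,D)$-injective and at pairwise distance greater than $2d$. Let $\mathcal E$ be a set of gates with endpoints in $B(W,\lambda)$, which forms a tree on the index set $I$, and whose bridges are at pairwise distance greater than $d$. Then the union $T$ of the $T_i$ and these bridges is a $(d,D+d+2\lambda+1)$-injective tree.
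\end{lemma}

\begin{proof}
The bridges are disjoint, so $T$ is a tree. Let $x,y\in T$ with $\dist(x,y)\le d$. If both lie in $W$, they lie in the same $T_i$. If both lie on bridges, they lie on the same bridge, whose length is at most $2\lambda+1$. The bound holds in these two cases.

Suppose now that $x$ lies on a bridge and $y\in W$. Then $\sigma_x$ is contained in that bridge and has length at most $d$. Its endpoint $x'\in W$ satisfies $\dist(x',y)\le2d$. Hence $x'$ and $y$ lie in the same $T_i$, where they are joined by a path of diameter at most $D$. So the path from $x$ to $y$ in $T$ has diameter at most $D+d$.
\end{proof}

We now combine these lemmas with Lemma \ref{l:haxell}. Put
\[
M(\mu,s,r)=8\mu^{2r+5s+2}\ge K(\mu,s).
\]
In the next statement it is essential that $M$ does not depend on $L$.

\begin{proposition}\label{p:core}
Let $G$ be $\mu$-uniform and let $d,L\ge1$ and $r\ge0$ be integers. Put $s=2d+1$, $K=K(\mu,s)$ and $M=M(\mu,s,r)$. Let $\Omega\subseteq V$ be finite. Let $X_1,\dots,X_n\subseteq\Omega$, with $n\geq 1$, be connected sets of diameter at most $L$ at pairwise distance at least $2s$, and let $X$ be their union. Suppose that {\rm(A)} holds with $L_x=L$ for every $x\in\Omega$, and that
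\begin{itemize}
\item[(B)] for all $i\ne j$ and every $S\subseteq V$ with $|S|<M$, there is a path in $\Omega\setminus S$ from $X_i$ to $X_j$.
\end{itemize}
Then there is a $(d,D)$-injective tree $T$ with $X\subseteq T\subseteq B(X,D)$, where $D$ depends only on $\mu,d,r,L$.
\end{proposition}

\begin{proof}
Let $C_i$ and $L'$ be given by Lemma \ref{l:cells}, and let $T_i$ be a spanning tree of the subgraph induced by $C_i$. These trees are at pairwise distance greater than $2d$. They have diameter at most $L+2L'$, so they are $(2d,L+2L')$-injective. Their union $W$ satisfies $\Omega\subseteq B(W,\lambda)$, where $\lambda=r+2s$.

Let $H$ be the multigraph on $\{1,\dots,n\}$ whose edges are the gates with both endpoints in $\Omega$. We claim that $H$ is $M$-edge-connected. Suppose that a cut with fewer than $M$ gates separates $i$ from $j$, and form $S$ by taking one endpoint of each of these gates. The path given by (B) starts in $V_i$ and ends in $V_j$, so it uses a gate of the cut. This is impossible, since it avoids $S$.

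Let two distinct gates conflict if their distance is at most $2\lambda+d$. Each gate conflicts with fewer than $2\mu^{2\lambda+d+2}\le M/4$ gates. By Lemma \ref{l:haxell}, $H$ has a conflict-free spanning tree. Each of its bridges lies within $\lambda$ of the corresponding gate, so these bridges are at pairwise distance greater than $d$. Lemma \ref{l:join} gives the result with $D=L+2L'+d+2\lambda+1$.
\end{proof}

We can now prove our criterion for finite graphs.

\begin{theorem}\label{t:finite}
Every sequence of finite $\mu$-uniform graphs with infinite asymptotic connectivity has an asymptotic spanning tree.
\end{theorem}

\begin{proof}
A set $S$ of at most $k$ vertices is $(k,0)$-bounded, and $|B(S,D)|\le k\mu^{D+1}$. So there is a non-decreasing integer-valued function $g$ with the following property: if $G$ is in the sequence and $|S|\le k$, then at most one component of $G-S$ has more than $g(k)$ vertices.

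Fix $d$ and define, in this order,
\[
s=2d+1,\quad K=K(\mu,s),\quad r=g(K),\quad M=M(\mu,s,r),
\]
and $m=M(\mu g(M)+1)+1$. If $|V|<2m$, a single vertex is a $2m$-dense tree, so assume that $|V|\ge2m$.

If $|S|\le k\le M$, then $S$ and the components of $G-S$ with at most $g(k)$ vertices contain fewer than $m$ vertices in total. Hence there is exactly one other component, which we call large. It has more than $m$ vertices, and it meets every set of $m$ vertices.

Let $X_1,\dots,X_n$ be a maximal family of connected sets with $m$ vertices at pairwise distance at least $2s$, and let $X$ be their union. Every connected set with $m$ vertices meets $B(X,2s)$. In particular, $V=B(X,m+2s)$.

We apply Proposition \ref{p:core} with $\Omega=V$ and $L=m$. Taking $k=M$, every $X_i$ meets the large component, which gives (B). For (A), let $|S|<K$ and $\dist(x,S)>r$. The component of $x$ in $G-S$ contains $B(x,r)$, which has more than $g(K)$ vertices. So it is the large component for $k=K$. It therefore contains a connected set with $m$ vertices including $x$. This set lies in $B(x,m)$ and meets $B(X,2s)$, which gives (A).

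The resulting tree is $(m+2s)$-dense and $(d,D)$-injective, with constants depending only on $\mu,d,g$.
\end{proof}

\section{One-ended graphs}

A limit of finite trees need not be connected, so the infinite case does not follow from the finite one by compactness. We use the following local form of high connectivity.

\begin{definition}
A graph has the \emph{detour property} if there is a non-decreasing function $f:\mathbb N\to\mathbb N$ such that the following holds. If $|S|\le k$ and $P$ is a path whose endpoints are at distance greater than $f(k)$ from $S$, then these endpoints are joined by a path in $B(P,f(k))\setminus S$.
\end{definition}

An infinite graph with the detour property is one-ended, since all the vertices far from a finite set $S$ lie in the same component of $G-S$.

\begin{lemma}\label{l:detour}
Every one-ended quasi-transitive graph has the detour property.
\end{lemma}

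\begin{proof}
There are finitely many orbits. So for each integer $r\ge0$ there is an integer $\varphi(r)>r$ such that, for every vertex $v$:
\begin{itemize}
\item[(i)] the finite components of $G-B(v,r)$ lie in $B(v,\varphi(r))$;
\item[(ii)] any two vertices of the infinite component of $G-B(v,r)$ at distance $r+1$ from $v$ are joined in $B(v,\varphi(r))\setminus B(v,r)$.
\end{itemize}
Put $r_0=0$, $r_{j+1}=3\varphi(r_j)$ and $f(k)=r_k$.

Let $1\le|S|\le k$. Start with $S_0=S$ and $j=0$. While two vertices of $S_0$ are within $2\varphi(r_j)$ of each other, discard one of them and increase $j$ by one. This preserves the inclusion $S\subseteq B(S_0,r_j)$, and it stops with $j<k$. Write $r$ for the final value of $r_j$.

Let $P$ be a path with endpoints at distance greater than $f(k)$ from $S$. Consider each $v\in S_0$ in turn. If the current walk meets $B(v,r)$, take the vertex just before its first visit to this ball and the vertex just after its last visit. Each of them is joined in $G-B(v,r)$ to an endpoint of $P$, so by (i) they lie in the infinite component. Replace the part between them by a path as in (ii).

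The inserted path misses $B(v',r)$ for every $v'\in S_0$, because distinct vertices of $S_0$ are more than $2\varphi(r)$ apart. So the final walk avoids $S$. Moreover, a replacement is made at $v$ only if $P$ itself meets $B(v,r)$. Hence the final walk lies within $r+\varphi(r)\le f(k)$ of $P$.
\end{proof}

The next result straightens an arbitrary finite connected set. It is analogous to the straightening of arcs in doubling spaces by Tukia \cite{T} and Mackay \cite{Ma}, although here no doubling condition is available.

\begin{proposition}\label{p:straighten}
Let $G$ be $\mu$-uniform and have the detour property with function $f$. For each $d$ there is an integer $D=D(\mu,d,f)$ such that every finite connected set $Y$ is within Hausdorff distance $D$ of a $(d,D)$-injective tree.
\end{proposition}

\begin{proof}
Define, in this order,
\[
s=2d+1,\quad K=K(\mu,s),\quad r=f(K),\quad M=M(\mu,s,r),\quad m=M\mu^{f(M)+1}.
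\]
If $|S|<M$, then every set of $m$ vertices contains a vertex at distance greater than $f(M)$ from $S$.

If $|Y|<m$, take a single vertex of $Y$. Otherwise, let $X_1,\dots,X_n$ be a maximal family of connected subsets of $Y$ with $m$ vertices at pairwise distance at least $2s$. Their union $X$ satisfies $Y\subseteq B(X,m+2s)$. We apply Proposition \ref{p:core} with
\[
\Omega=B(Y,f(M)),\qquad L=f(M)+2m+2s+f(K).
\]

For (B), choose vertices of $X_i$ and $X_j$ at distance greater than $f(M)$ from $S$. Join them by a path in $Y$ and apply the detour property.

For (A), let $x\in\Omega$, $|S|<K$ and $\dist(x,S)>f(K)$. Some $X_i$ is contained in $B(x,f(M)+2m+2s)$. Choose $y\in X_i$ with $\dist(y,S)>f(K)$, and apply the detour property to a geodesic from $x$ to $y$.

We obtain a $(d,D_0)$-injective tree $T$ with $X\subseteq T\subseteq B(X,D_0)$, where $D_0$ depends only on $\mu,d,f$. Take $D=\max\{D_0,m+2s\}$.
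\end{proof}

We now use Lemma \ref{l:cells} a second time, at a larger scale, to split the graph into finite connected layers.

\begin{theorem}\label{t:oneended}
Every infinite $\mu$-uniform graph with the detour property has an asymptotic spanning tree. Moreover, all the trees can be chosen one-ended.
\end{theorem}

\begin{proof}
Fix $d$ and let $D=D(\mu,2d,f)$ be given by Proposition \ref{p:straighten}. Put
\[
s=2D+2d+1,\quad K=K(\mu,s),\quad r=f(K),\quad\lambda=r+2s+D,\quad w=3\lambda+d+1.
\]
Fix a vertex $o$ and write $|x|=\dist(o,x)$. We construct finite connected sets $X_n$, $n\ge1$, containing shells
\[
\Sigma_n=\{x\mid a_n\le|x|\le a_n+2w\}.
\]
Let $a_1=0$ and $X_1=\Sigma_1$. Given $X_n$, choose $c_n$ with $X_n\subseteq B(o,c_n)$. The infinite component $U$ of $G-B(o,c_n+2s)$ has finite complement. Choose $a_{n+1}$ so that $\Sigma_{n+1}\subseteq U$, and let $X_{n+1}$ be a finite connected subset of $U$ containing $\Sigma_{n+1}$. The sets $X_n$ are at pairwise distance at least $2s$.

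Condition (A) holds at every vertex $x$. Indeed, fix a subset $X'$ of $\bigcup_nX_n$ with $K\mu^{f(K)+1}$ vertices, and let $L_x=\max_{y\in X'}\dist(x,y)+f(K)$. If $|S|<K$ and $\dist(x,S)>r$, choose $y\in X'$ with $\dist(y,S)>f(K)$ and apply the detour property to a geodesic from $x$ to $y$.

Lemma \ref{l:cells}, with $\Omega=V$, gives connected sets $C_n\supseteq X_n$ at pairwise distance at least $s$. Since $C_k$ is connected and misses $\Sigma_n$ for $n\ne k$, we have
\begin{equation}\label{e:layers}
C_k\subseteq\{|x|<a_n\}\ \text{ if } k<n,\qquad C_k\subseteq\{|x|>a_n+2w\}\ \text{ if } k>n.
\end{equation}
In particular, each $C_n$ is finite.

Let $T_n$ be a $(2d,D)$-injective tree within Hausdorff distance $D$ of $C_n$. These trees are finite and at pairwise distance at least $s-2D>2d$. Every vertex is within $\lambda$ of their union. So their regions satisfy $V_k\subseteq B(C_k,2\lambda)$, and \eqref{e:layers} gives
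\begin{equation}\label{e:regions}
\begin{aligned}
V_k&\subseteq\{|x|<a_n+2\lambda\}&&\text{if } k<n,\\
V_k&\subseteq\{|x|>a_n+2w-2\lambda\}&&\text{if } k>n.
\end{aligned}
\end{equation}

Consequently, the sphere $\{|x|=a_n+w\}$ lies in $V_n$, and the vertices with $a_n+w\le|x|\le a_{n+1}+w$ lie in $V_n\cup V_{n+1}$. A geodesic ray from $o$ therefore contains a gate $e_n=uv$ with $u\in V_n$ and $v\in V_{n+1}$. By \eqref{e:regions}, $|u|<a_{n+1}+2\lambda$ and $|v|>a_n+2w-2\lambda$. Each vertex $x$ of the bridge of $e_n$ is within $\lambda+1$ of both $u$ and $v$, so
\[
a_n+2w-3\lambda-1<|x|<a_{n+1}+3\lambda+1.
\]
Thus the bridges of different $e_n$ are at distance greater than $2w-6\lambda-2=2d$.

Lemma \ref{l:join} gives a $\lambda$-dense $(d,D+d+2\lambda+1)$-injective tree. It consists of the finite trees $T_1,T_2,\dots$, each joined to the next by one path, so it is one-ended.
\end{proof}

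\section{Cayley graphs}

In a graph with several ends, a dense tree must cross every finite set that separates two ends. The next lemma turns this into an obstruction, of the same kind as in the example of \cite{G} recalled in the Introduction.

\begin{lemma}\label{l:obstruction}
Let $T$ be a $(2R+1,D)$-injective subtree of $G$, where $R\geq 0$ is an integer. Let $\gamma$ be a geodesic and $P$ a path with the same endpoints, both contained in $B(T,R)$. Then $\gamma\subseteq B(P,4(R+D))$.
\end{lemma}

\begin{proof}
Put $\rho=R+D$. For $v\in\gamma\cup P$, choose $p(v)\in T$ within $R$ of $v$. If $v,v'$ are adjacent, then the path in $T$ from $p(v)$ to $p(v')$ lies in $B(v,\rho)$. Let $x,y$ be the endpoints of $\gamma$, and let $\tau$ be the path in $T$ from $p(x)$ to $p(y)$. It is contained in every walk in $T$ between these vertices, so $\tau\subseteq B(P,\rho)\cap B(\gamma,\rho)$.

Let $z\in\gamma$. Along $\tau$, the distance to $x$ changes by at most one at each step. It starts at a value at most $R$ and ends at a value at least $\dist(x,y)-R$. So some $u\in\tau$ satisfies $|\dist(x,u)-\dist(x,z)|\le R$. Choose $z'\in\gamma$ within $\rho$ of $u$. Since $\gamma$ is a geodesic, $\dist(z,z')\le R+\rho$. Hence $\dist(z,P)\le R+3\rho\le4\rho$.
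\end{proof}

\begin{theorem}\label{t:main}
An infinite quasi-transitive graph has an asymptotic spanning tree if and only if it is one-ended or quasi-isometric to a tree. In the one-ended case, all the trees can be chosen one-ended.
\end{theorem}

\begin{proof}
The degrees are bounded. So sufficiency follows from Proposition \ref{p:quasitree}, Lemma \ref{l:detour} and Theorem \ref{t:oneended}.

Conversely, suppose that $G$ has an asymptotic spanning tree and more than one end. Let $S$ be a finite set such that $G-S$ has at least two infinite components. There is an integer $R_0$ such that every ball of radius $R_0$ contains the image $S'$ of $S$ under some automorphism.

A tree which is $R$-dense for some $R$ meets every infinite component of $G-S'$, and therefore it meets $S'$. So every such tree is $R_0$-dense. Taking $d=2R_0+1$, we get an $R_0$-dense $(2R_0+1,D)$-injective tree. By Lemma \ref{l:obstruction} and Theorem \ref{t:manning}, $G$ is quasi-isometric to a tree.
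\end{proof}

A finitely generated group is quasi-isometric to a tree if and only if it is virtually free \cite[Chapter 7]{GH}, where finite groups count as virtually free. This gives the answer to the problem in \cite{G}.

\begin{corollary}\label{c:groups}
The Cayley graph of a group with respect to a finite generating set has an asymptotic spanning tree if and only if the group is one-ended or virtually free. In particular, the property does not depend on the generating set, and it fails for $\ZZ^2*\ZZ$.
\end{corollary}

\section{Connectivity and isoperimetric inequalities}

In this section we show that none of the hypotheses of Theorem \ref{t:finite} can be removed. For a finite set $A$ of vertices, let $\partial A$ be the set of vertices at distance $1$ from $A$.

The first two examples use cubic expanders (see \cite{HLW}). There are $\alpha>0$ and connected cubic graphs $F$, with arbitrarily large numbers $n$ of vertices, such that $|\partial A|\ge\alpha|A|$ whenever $|A|\le n/2$. For such a graph we have the following.
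\begin{itemize}
\item[(E)] If $|S|\le\sigma$, then every component of $F-S$ with at most $n/2$ vertices has at most $\sigma/\alpha$ vertices, and so it lies in $B(S,\sigma/\alpha)$. There is at most one other component, which we call large.
\end{itemize}

\begin{proposition}
For each $k\ge2$ there is an asymptotically $k$-connected sequence of finite $4$-uniform graphs with no asymptotic spanning tree.
\end{proposition}

\begin{proof}
Let $F$ be as above, with $n$ large, and let $t$ be the largest integer with $k3^{t+1}\le n/2$. Choose greedily disjoint $k$-element sets $A_1,\dots,A_q$, each with its elements at pairwise distance greater than $t$, until they cover at least $n/2$ vertices. Then $q\ge n/(2k)$. Take copies $F_0,\dots,F_q$ of $F$. For $i\ge1$ and $v\in A_i$, join the copies of $v$ in $F_0$ and $F_i$ by an edge. The resulting graph $G_n$ is $4$-uniform, and its projection onto $F$ does not increase distances.

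Let $S$ be $(k-1,d)$-bounded, so that $|S|\le\sigma=k4^{d+1}$. The projection of $B(S,\sigma/\alpha)$ is $(k-1,d+2\sigma/\alpha)$-bounded. For large $n$ it therefore misses a vertex of each $A_i$. By (E), the corresponding edge joins the large components of $F_0-S$ and $F_i-S$. Hence all the vertices outside $B(S,\sigma/\alpha)$ lie in one component of $G_n-S$. The finitely many remaining values of $n$ only affect the constant, so the sequence is asymptotically $k$-connected.

By expansion, there is $d=d(k,\alpha)$ such that any two subsets of $F$ with at least $n/(10k)$ vertices are at distance at most $d$. Fix $R,D$, and let $T$ be an $R$-dense tree in $G_n$, with $n$ large. Each $F_i$, $i\ge1$, contains a vertex at distance greater than $R$ from the rest of the graph. So $T$ meets all of them, and it contains a vertex of each $A_i$ in $F_0$. Thus $N=T\cap F_0$ has at least $n/(2k)$ vertices.

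Choose $c\in T$ such that each component of $T-c$ contains at most half of $N$. One of these components contains at least $(|N|-1)/4$ vertices of $N$. For large $n$, the set $N\setminus B(c,D)$ therefore has at least $n/(10k)$ vertices inside this component, and at least $n/(10k)$ outside it. So two of its vertices are at distance at most $d$ and are joined in $T$ through $c$. Hence $T$ is not $(d,D)$-injective.
\end{proof}

\begin{proposition}
There is a sequence of finite graphs with infinite asymptotic connectivity and no asymptotic spanning tree.
\end{proposition}

\begin{proof}
For $m\ge3$, choose $F$ with vertices $p_0,\dots,p_m$ at pairwise distance at least $m$. Take disjoint cycles $Z_1,\dots,Z_m$ of length $m$. For each tuple $a\in Z_1\times\dots\times Z_m$, add a copy $F_a$ of $F$, and join $a_i$ to the copy of $p_i$ for $1\le i\le m$. Call this graph $G_m$. Distinct cycles are at distance at least $m$. A path of length less than $m$ with both endpoints in the same $F_a$, or in the same $Z_i$, stays there.

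Let $S$ be $(k,d)$-bounded, with $m$ large in terms of $k$ and $d$. Then $S$ meets each $F_a$ in at most $\sigma=k3^{d+1}$ vertices. Also, $B(S,\sigma/\alpha+1)$ meets at most $k$ of the cycles, so it misses some $Z_i$. By (E), this cycle is adjacent to the large component of every $F_a-S$. Each vertex outside $B(S,\sigma/\alpha+1)$ belongs to or is adjacent to one of these components. Hence the asymptotic connectivity is infinite.

If $R<m$, an $R$-dense tree $T$ meets every $F_a$ near $p_0$. So it contains an entry of every tuple $a$, and hence all the vertices of some $Z_i$. Some edge of $Z_i$ is not in $T$. The path in $T$ between its endpoints either goes around $Z_i$ or visits another cycle, so it has diameter at least $\lfloor m/2\rfloor$. Thus $T$ is not $(1,D)$-injective when $m$ is large.
\end{proof}

The \emph{Cheeger constant} of an infinite graph is $h(G)=\inf_A|\partial A|/|A|$, the infimum being taken over non-empty finite sets of vertices. Our last example shows that the detour property in Theorem \ref{t:oneended} cannot be replaced by one end and a linear isoperimetric inequality. It uses binary trees whose leaves are joined by long paths, a device that appears in the counterexample to the coarse Menger conjecture \cite{NSS}.

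\begin{theorem}
There is a one-ended $5$-uniform graph $G$ with $h(G)\ge1$ and infinite asymptotic connectivity which has no asymptotic spanning tree.
\end{theorem}

\begin{proof}
Let $Z_1$ be a triangle. Given the cycle $Z_k$, make each of its vertices the root of a new ordered complete binary tree of depth $k$, called a \emph{$k$-tree}. The leaves of all these trees inherit a cyclic order. Join each pair of consecutive leaves by a new path of length $2k$, called a \emph{$k$-arc}. Let $Z_{k+1}$ be the cycle formed by the $k$-arcs, and let $G$ be the union of all the stages.

The graph $G$ is $5$-uniform. For each $k$, the vertices of the $j$-trees with $j\ge k$ form a connected set with finite complement. These sets have empty intersection, so $G$ is one-ended. Every vertex has two children and at most one parent. Hence $|A\cup\partial A|\ge2|A|$, and $h(G)\ge1$. It follows that every finite component of $G-S$ has at most $|S|$ vertices, so the asymptotic connectivity is infinite.

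Suppose that $T$ is an $R$-dense $(5,D)$-injective tree, where $R,D$ are integers, and fix $o\in T$. We claim that $Z_k\subseteq B(T,2)$ for all large $k$.

Take $k>\max\{D,2R+2\}$ such that $o$ belongs to no $j$-tree with $j\ge k$. Let $z\in Z_k$, and let $z_1,\dots,z_4$ be its grandchildren, in order. Consider a descendant of $z_2$ at depth $R$ below $z_2$. The ball of radius $R$ around it consists of non-leaf vertices of the $k$-tree of $z$, all equal to or below $z_2$. Choose $u\in T$ in this ball, and let $P$ be the path in $T$ from $u$ to $o$.

Let $j\ge k$ be least such that $P$ uses no edge of an $i$-arc with $i>j$. When all these edges are removed, the descendants of each vertex of $Z_{j+1}$ form a pendant tree, which $P$ cannot enter. In particular, if $P$ uses an edge of a $j$-arc, then it traverses the whole arc.

For a vertex $y$ of a $j$-tree, let $H_y$ consist of the subtree of this $j$-tree rooted at $y$, together with the $j$-arcs joining two of its leaves. The only ways for $P$ to enter or leave $H_y$ are through $y$ and through the two arcs attached from outside at its extreme leaves. This gives the following.
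\begin{itemize}
\item[($*$)] Suppose that $u\notin H_y$ and that $P$ uses no arc of $H_y$. If $P$ uses an arc attached to $H_y$ from outside, then its continuation into $H_y$ reaches $y$.
\end{itemize}

Define the two \emph{tops} of a $j$-arc as follows. If its endpoints lie in the same $j$-tree, the tops are the children of their last common ancestor. Otherwise they are the roots of the two trees. In both cases the tops $y,y'$ are at distance at most $2$, and the arc joins $H_y$ to $H_{y'}$. A $j$-arc has diameter at least $j>D$. So, by injectivity, $P$ cannot use an arc and reach both of its tops, one on each side.

It follows that $P$ uses no arc of $H_y$ whenever $u\notin H_y$. Otherwise, choose such an arc with the deepest possible tops and apply $(*)$ to both tops. If $j>k$, then $u$ lies in no $H_y$, and $(*)$ also excludes the arcs between different $j$-trees. This contradicts the choice of $j$, so $j=k$.

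Now $P$ must leave $H_z$. It does so through $z$, or along an arc attached from outside to $H_{z_1}$ or $H_{z_4}$. In the latter case it passes through $z_1$ or $z_4$, by $(*)$. This proves the claim.

Finally, let $c$ be the midpoint of a $(k-1)$-arc. The ball $B(c,k-2)$ induces a tree, and it meets $Z_k$ only in this arc. Put $t=4(D+2)+1$ and take $k$ large, with $k\ge2t+2$. The subarc $\gamma$ of length $2t$ centred at $c$ is a geodesic. The complementary arc of $Z_k$ has the same endpoints and is at distance $t$ from $c$. Both lie in $B(T,2)$, which contradicts Lemma \ref{l:obstruction}.
\end{proof}

\end{document}
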